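\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,lmodern}
\usepackage[colorlinks,linkcolor={black},citecolor={black},urlcolor={black}]{hyperref}
\usepackage[margin=2.6cm,bmargin=3cm,tmargin=3cm]{geometry}

\newcommand{\cL}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\CGE}{\mathrm{CGE}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

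\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Comparison theorems for quantum Markov semigroups]{Comparison theorems for quantum Markov semigroups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for a symmetric quantum Markov semigroup with $d$ jump operators, the dimension-free gradient estimate $\GE(K,\infty)$ acts like a lower Ricci curvature bound in dimension $d$. If $K=0$, the semigroup changes the entropy of any state by at most $\frac d2\log t+O(1)$. The coefficient $d/2$ is optimal, and the bound does not depend on the underlying algebra. We deduce noncommutative versions of the theorems of Bonnet--Myers and Cheng and prove that quantum expanders have negative curvature. On a $\mathrm{II}_1$ factor, non-negative curvature forces the jump operators to generate a nuclear $C^\ast$-algebra. This characterizes the hyperfinite factor in terms of curvature.
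\end{abstract}

\maketitle

\section{Introduction}

A lower bound on the Ricci curvature limits the size of a Riemannian manifold. This is the content of the theorems of Bonnet--Myers and Bishop--Gromov, of Cheng's eigenvalue estimate \cite{Che75}, and of Milnor's theorem on the growth of the fundamental group. All of them involve the dimension. For graphs, Naor and Milman asked whether a bound on the degree can take its place, and in particular whether there are expanders of non-negative curvature. Salez \cite{Sal22} proved that there are none. Quantitative versions and volume bounds followed in \cite{MS23,BPS26,DLZ26a,DLZ26b}.

For a symmetric quantum Markov semigroup $(P_t)$, curvature at least $K$ is expressed by the gradient estimate
\begin{equation}\label{eq:GE}
\norm{\partial P_ta}_\rho^2\leq e^{-2Kt}\norm{\partial a}_{P_t\rho}^2,\tag{GE}
\end{equation}
whose norms depend on an operator mean. With the logarithmic mean this is the entropic curvature bound of Carlen and Maas \cite{CM17,Wir18}. With the right trivial mean it is the Bakry--Émery condition of Junge and Zeng \cite{JZ15}. Wirth and Zhang \cite{WZ21} introduced the complete version $\CGE$ of this estimate and verified it for many semigroups; see also \cite{BGJ20,MWZ24,Wir26}. Dimensional consequences were obtained in \cite{WZ23} from curvature-dimension conditions, which are stronger than \eqref{eq:GE} and have to be checked separately.

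In this article we ask which generators, and which operator algebras, can satisfy \eqref{eq:GE} at all. Without further assumptions the algebra is unrestricted, because the depolarizing semigroup on any tracial von Neumann algebra satisfies $\CGE(1/2,\infty)$ \cite[Example 3.8]{WZ21}. The counterpart of bounded degree is a generator of \emph{finite rank},
\begin{equation}\label{eq:L}
\cL x=\sum_{j=1}^d[v_j,[v_j,x]],
\end{equation}
with self-adjoint elements $v_j$ of the algebra. Every tracially symmetric generator on a matrix algebra has this form. We assume no relations between the $v_j$.

Our main result is that the rank then behaves like a dimension. For both of the means above, \eqref{eq:GE} implies
\begin{equation}\label{eq:intro}
\Ent(\rho)-\Ent(P_t\rho)\leq \frac d2\log\left(1+\kappa\,\frac{1-e^{-2Kt}}{2K}\right)+4d
\end{equation}
for every density $\rho$, where $\kappa$ depends only on $d$ and $\sum_j\norm{v_j}^2$. The left side plays the role of the logarithmic volume of a ball of radius $\sqrt t$. The complete gradient estimate is not needed for \eqref{eq:intro}, although it improves $\kappa$.

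For $K>0$ it follows that an ergodic semigroup lives on a matrix algebra of explicitly bounded size. For $K\leq 0$ the spectral gap satisfies $\lambda\leq d\abs K/4+o(1)$ as the algebra grows, which is the form of Cheng's estimate. Hence quantum expanders \cite{Has07,BST10} have curvature bounded above by a negative constant. In infinite dimensions we obtain an analog of Milnor's theorem, valid for every operator mean: if $K=0$ and the algebra is a $\mathrm{II}_1$ factor, then the $v_j$ generate a nuclear $C^\ast$-algebra. To our knowledge, no restrictions of this kind were previously known to follow from \eqref{eq:GE}.

Our proofs use two ideas from the commutative theory. The first is that entropy increments measure how strongly the heat kernel depends on its starting point \cite{KV83,BDKY15}. The second is that curvature controls this dependence, as in \cite{Sal22,MS23,DLZ26a}. A factor has no points, so we replace the starting point by a density that moves along its unitary orbit. The flows generated by the $v_j$ have speed at most one for every mean, and a maximum principle on the orbit takes the place of averaging over vertices.

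The article is organized as follows. Section \ref{sec:basics} fixes the setting. In Section \ref{sec:fisher} we bound the Fisher information in the direction of each jump operator. In Section \ref{sec:entropy} we prove \eqref{eq:intro} and show that the coefficient $d/2$ is optimal. Section \ref{sec:expanders} contains the bounds on the dimension and the spectral gap. There we also show that under $\CGE(0,\infty)$ the least possible rank of an expander on $M_n(\IC)$ has order $\log n$. Section \ref{sec:nuclear} treats $\mathrm{II}_1$ factors.

Two points are left open. The explicit bounds require a condition on the mean that excludes the arithmetic mean, for which we only obtain the qualitative results of Section \ref{sec:nuclear}. Moreover, for the non-complete entropic estimate we determine the least rank of an expander only up to a factor $\log\log\log n$.

\section{Gradient estimates for generators of finite rank}\label{sec:basics}

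Throughout, $\cM$ is a von Neumann algebra with a normal faithful tracial state $\tau$, and $\langle x,y\rangle=\tau(x^\ast y)$ is the inner product of $L^2(\cM)$. By a \emph{density} we always mean a bounded one, that is, an element $\rho\in\cM_+$ with $\tau(\rho)=1$. Its entropy is $\Ent(\rho)=\tau(\rho\log\rho)$.

We fix self-adjoint $v_1,\dots,v_d\in\cM$, not all zero, called the \emph{jump operators}. We define $\cL$ by \eqref{eq:L} and put
\begin{equation*}
P_t=e^{-t\cL},\qquad r=\sum_{j=1}^d\norm{v_j}^2.
\end{equation*}
Then $(P_t)$ is a $\tau$-symmetric quantum Markov semigroup, and we say that $\cL$ has rank at most $d$. Random unitary generators are included, since for a unitary $u$ and $\Ad u(x)=uxu^\ast$ one has
\begin{equation}\label{eq:unitary}
2x-\Ad u(x)-\Ad u^\ast(x)=[\Re u,[\Re u,x]]+[\Im u,[\Im u,x]].
\end{equation}

Let $\partial_jx=[v_j,x]$ and $\partial=(\partial_1,\dots,\partial_d)\colon L^2(\cM)\to\cH=L^2(\cM)^d$. Each $\partial_j$ is self-adjoint on $L^2(\cM)$, and $\cL=\partial^\dagger\partial$. We write $L(\rho)$ and $R(\rho)$ for left and right multiplication, both on $L^2(\cM)$ and componentwise on $\cH$. The tangent bimodule used in \cite{WZ21} is the sub-bimodule of $\cH$ generated by the range of $\partial$, so all norms may be computed in $\cH$.

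Let $\Lambda$ be an operator mean in the sense of Kubo and Ando \cite{KA80}. For invertible $\rho\in\cM_+$ and $\xi$ in $L^2(\cM)$ or $\cH$ we set
\begin{equation*}
\hat\rho=\Lambda(L(\rho),R(\rho)),\qquad \norm{\xi}_\rho^2=\langle \xi,\hat\rho\xi\rangle.
\end{equation*}
Since $L(\rho)$ and $R(\rho)$ commute, $\hat\rho$ is obtained by functional calculus from the scalar mean $\Lambda(s,t)$, which lies between $s$ and $t$. For $x\in L^2(\cM)$ let $\mu_{\rho,x}$ be the joint spectral measure of $(L(\rho),R(\rho))$ at $x$. It is symmetric in $(s,t)$ if $x$ is self-adjoint. We will use the following facts.
\begin{enumerate}[(M1)]
\item The operator $\hat\rho$ is invertible, and $\hat\rho1=\rho$ because $\Lambda(s,s)=s$.
\item If $\rho$ is a density, then $\norm1_\rho=1$ and $\norm x_\rho^2\leq\tau(\rho(xx^\ast+x^\ast x))\leq2\norm x^2$ for $x\in\cM$.
\item The map $\rho\mapsto\norm x_\rho^2$ is smooth and concave on the invertible positive elements \cite[Theorem 3.5]{KA80}, and $\norm{uxu^\ast}_{u\rho u^\ast}=\norm x_\rho$ for unitary $u\in\cM$.
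\end{enumerate}

\begin{definition}
Let $K\in\IR$. The semigroup $(P_t)$ satisfies $\GE(K,\infty)$ if \eqref{eq:GE} holds for all $t\geq0$, all $a\in\cM$ and all invertible densities $\rho$. It satisfies $\CGE(K,\infty)$ if $(P_t\otimes\id_\cN)$ satisfies $\GE(K,\infty)$ for every finite von Neumann algebra $\cN$.
\end{definition}

These conditions are implied by those of \cite[Definition 2.5]{WZ21}, where unbounded $a$ and $\rho$ are also allowed.

Write $\Lambda_{\log}(s,t)=(s-t)/(\log s-\log t)$ for the logarithmic mean. The Hessian of $\Ent$ at an invertible density $\sigma$ in a self-adjoint direction $y$ is
\begin{equation*}
Q_\sigma(y)=\int_0^\infty\tau\big(y(\sigma+u)^{-1}y(\sigma+u)^{-1}\big)\,du=\int\frac{d\mu_{\sigma,y}}{\Lambda_{\log}}.
\end{equation*}
We call $\Lambda$ \emph{sublogarithmic} if
\begin{equation*}
\frac1{\Lambda(s,t)}+\frac1{\Lambda(t,s)}\geq\frac2{\Lambda_{\log}(s,t)},\qquad s,t>0.
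\end{equation*}
The logarithmic, geometric and harmonic means are sublogarithmic, and so is the right trivial mean $\Lambda(s,t)=t$. For such a mean the symmetry of $\mu_{\sigma,y}$ gives
\begin{equation}\label{eq:sublog}
Q_\sigma(y)\leq\langle y,\hat\sigma^{-1}y\rangle,\qquad y=y^\ast.
\end{equation}

The complete entropic estimate implies the Bakry--Émery estimate.

\begin{lemma}\label{lem:BE}
If $(P_t)$ satisfies $\CGE(K,\infty)$ for the logarithmic mean, then it satisfies $\GE(K,\infty)$ for the right trivial mean.
\end{lemma}
\begin{proof}
Let $\rho$ be an invertible density and $a\in\cM$. The estimate \eqref{eq:GE} is homogeneous in the density, so we may apply it in $\cM\otimes M_2(\IC)$ to $a\otimes e_{12}$ and $\epsilon1\otimes e_{11}+\rho\otimes e_{22}$. This gives
\begin{equation*}
\langle\partial P_ta,\Lambda_{\log}(\epsilon,R(\rho))\partial P_ta\rangle\leq e^{-2Kt}\langle\partial a,\Lambda_{\log}(\epsilon,R(P_t\rho))\partial a\rangle.
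\end{equation*}
As $\epsilon\searrow0$, we have $\log(1/\epsilon)\Lambda_{\log}(\epsilon,s)\to s$ uniformly on compact subsets of $(0,\infty)$. The claim follows.
\end{proof}

\begin{example}[Unitaries commuting up to a phase]\label{ex:phase}
Let $u_1,\dots,u_k\in\cM$ be unitaries such that the maps $\Ad u_i$ commute, let $c_i>0$, and let
\begin{equation*}
\cL=\sum_{i=1}^kc_i(2\,\id-\Ad u_i-\Ad u_i^\ast).
\end{equation*}
Then $(P_t)$ satisfies $\CGE(0,\infty)$ for every mean. Indeed, by \cite[Theorem 3.1, Remark 3.2]{WZ21}, $\GE(0,\infty)$ holds once there are operators $\vec P_t$ on $\cH$ with
\begin{equation*}
\partial P_t=\vec P_t\partial,\qquad \vec P_t^\dagger L(\rho)\vec P_t\leq L(P_t\rho),\qquad \vec P_t^\dagger R(\rho)\vec P_t\leq R(P_t\rho).
\end{equation*}
After a unitary change of coordinates, the components of $\partial$ are multiples of $[u,\cdot]$ with $u\in\{u_i,u_i^\ast\}$. On such a component put $\vec P_t\xi=uP_t(u^\ast\xi)$. The three conditions follow from $P_t\Ad u=\Ad u\,P_t$ and the Kadison--Schwarz inequality. The same argument applies to $(P_t\otimes\id_\cN)$.
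\end{example}

\section{Fisher information along unitary flows}\label{sec:fisher}

In this section $\Lambda$ is an arbitrary operator mean. We write
\begin{equation*}
\theta_K(t)=\int_0^te^{-2Ks}\,ds,\qquad c_K(t)=\frac{\theta_K'(t)}{2\theta_K(t)}=\frac K{e^{2Kt}-1},
\end{equation*}
so that $c_0(t)=1/(2t)$.

We begin with a reverse Poincaré inequality. Such inequalities are standard in the Bakry--Émery theory; see \cite{EF18} for Markov chains and \cite{RWZ24} for quantum Markov semigroups. We need a version whose right side is weighted with the same mean as the gradient, because this is what controls the Hessian of the entropy.

\begin{proposition}\label{prop:reverse}
If $(P_t)$ satisfies $\GE(K,\infty)$, then
\begin{equation*}
\norm{\partial P_ta}_\rho^2\leq c_K(t)\norm a_{P_t\rho}^2
\end{equation*}
for all $t>0$, all $a\in\cM$ and all invertible densities $\rho$.
\end{proposition}
\begin{proof}
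Let $V(\sigma,x)=\norm x_\sigma^2$, and let $DV$ be its derivative in the first variable. Fix $j$ and let $\alpha_\eta=\Ad e^{i\eta v_j}$, so that
\begin{equation*}
\alpha_\eta x=x+i\eta\,\partial_jx-\tfrac{\eta^2}2\partial_j^2x+O(\eta^3).
\end{equation*}
By the invariance and concavity in (M3),
\begin{equation*}
V(\sigma,\alpha_{-\eta}x)=V(\alpha_\eta\sigma,x)\leq V(\sigma,x)+DV(\sigma,x)[\alpha_\eta\sigma-\sigma].
\end{equation*}
We add these inequalities for $\eta$ and $-\eta$ and compare the terms of order $\eta^2$. This gives
\begin{equation*}
2\norm{\partial_jx}_\sigma^2-2\Re\langle\partial_j^2x,\hat\sigma x\rangle\leq-DV(\sigma,x)[\partial_j^2\sigma].
\end{equation*}
Summing over $j$, we obtain
\begin{equation}\label{eq:concavity}
2\norm{\partial x}_\sigma^2\leq-DV(\sigma,x)[\cL\sigma]+2\Re\langle\cL x,\hat\sigma x\rangle.
\end{equation}

Now let $\varphi(s)=V(P_s\rho,P_{t-s}a)$. Its derivative is the right side of \eqref{eq:concavity} for $\sigma=P_s\rho$ and $x=P_{t-s}a$. Therefore $\GE(K,\infty)$ yields
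\begin{equation*}
\varphi'(s)\geq2\norm{\partial P_{t-s}a}_{P_s\rho}^2\geq2e^{2Ks}\norm{\partial P_ta}_\rho^2.
\end{equation*}
It remains to integrate over $[0,t]$ and use $\varphi(0)\geq0$.
\end{proof}

The curve $\eta\mapsto P_t(e^{i\eta v_j}\rho e^{-i\eta v_j})$ has tangent vector $P_t(i[v_j,\rho])$ at $\eta=0$. The length of this vector is bounded independently of $\rho$ and $v_j$.

\begin{corollary}\label{cor:fisher}
Assume $\GE(K,\infty)$, and let $t>0$ and $1\leq j\leq d$.
\begin{enumerate}[(a)]
\item If $\rho$ is an invertible density, $\sigma=P_t\rho$ and $y=P_t(i[v_j,\rho])$, then $\langle y,\hat\sigma^{-1}y\rangle\leq c_K(t)$.
\item For every $a\in\cM$ one has $\norm{[v_j,P_ta]}\leq\sqrt{8c_K(t)}\,\norm a$.
\end{enumerate}
\end{corollary}
\begin{proof}
By (M1) and the self-adjointness of $P_t$ and $\partial_j$,
\begin{equation*}
\abs{\langle a,y\rangle}=\abs{\langle\partial_jP_ta,\rho\rangle}=\abs{\langle\partial_jP_ta,\hat\rho1\rangle}\leq\norm{\partial_jP_ta}_\rho\norm1_\rho.
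\end{equation*}
Thus Proposition \ref{prop:reverse} gives
\begin{equation}\label{eq:speed}
\abs{\langle a,y\rangle}^2=\abs{\langle[v_j,P_ta],\rho\rangle}^2\leq c_K(t)\norm a_\sigma^2.
\end{equation}
The inequality between the outer terms extends by continuity to $a\in L^2(\cM)$, and the choice $a=\hat\sigma^{-1}y$ proves (a).

By (M2), the right side of \eqref{eq:speed} is at most $2c_K(t)\norm a^2$. Invertible densities are norm dense in the normal states. Hence the numerical radius of $[v_j,P_ta]$ is at most $\sqrt{2c_K(t)}\norm a$, which proves (b).
\end{proof}

\section{Entropy growth through a maximum principle}\label{sec:entropy}

We now prove the main result.

\begin{theorem}\label{thm:main}
Assume that $(P_t)$ satisfies $\GE(K,\infty)$ for a sublogarithmic mean. Let $\ell=\max\{1,\log d\}$ and $\kappa=\ell r/d$.
\begin{enumerate}[(a)]
\item For every density $\rho$ and every $t\geq0$,
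\begin{equation}\label{eq:main}
\Ent(\rho)-\Ent(P_t\rho)\leq\frac d2\log\big(1+\kappa\,\theta_K(t)\big)+4d.
\end{equation}
\item If $K\geq0$ and the mean is the right trivial mean, then \eqref{eq:main} holds with $\ell=1$. The same is true if $K\geq 0$ and $(P_t)$ satisfies $\CGE(K,\infty)$ for the logarithmic mean.
\end{enumerate}
\end{theorem}

Let $G$ be the group generated by the unitaries $e^{i\eta v_j}$ with $\eta\in\IR$ and $1\leq j\leq d$. For a density $\rho$ put
\begin{equation*}
\cO(\rho)=\{u\rho u^\ast\mid u\in G\},\qquad m_\rho(t)=\inf_{\omega\in\cO(\rho)}\Ent(P_t\omega).
\end{equation*}
Clearly $m_\rho(0)=\Ent(\rho)$ and $m_\rho(t)\leq\Ent(P_t\rho)$. Polynomial approximation of $s\log s$ shows that $\Ent$ is uniformly continuous in operator norm on bounded sets of densities. In particular, $m_\rho(t)$ is jointly continuous in $\rho$ and $t$.

\begin{lemma}\label{lem:max}
Let $g\colon(0,\infty)\to[0,\infty)$ be continuous. Assume that
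\begin{equation*}
\sum_{j=1}^dQ_{P_t\omega}\big(P_t(i[v_j,\omega])\big)\leq g(t)
\end{equation*}
for all $t>0$ and all invertible densities $\omega$. Then for every density $\rho$ and $0\leq s\leq t$,
\begin{equation*}
m_\rho(s)-m_\rho(t)\leq\int_s^tg(u)\,du.
\end{equation*}
\end{lemma}
\begin{proof}
By continuity we may assume that $s>0$ and that $\rho$ is invertible. The convex set of densities with spectrum in $[\norm{\rho^{-1}}^{-1},\norm\rho]$ contains $\cO(\rho)$ and is invariant under $(P_t)$. On this set the first three derivatives of $\Ent$ are bounded with respect to the operator norm. Hence all error terms below are uniform in $\omega\in\cO(\rho)$ and in the time $u\geq0$.

Let $h>0$ be small, put $\eta=\sqrt{2dh}$, and for $\omega\in\cO(\rho)$ let
\begin{equation*}
\omega_j^\pm=e^{\pm i\eta v_j}\omega e^{\mp i\eta v_j}\in\cO(\rho).
\end{equation*}
Then
\begin{equation*}
\omega_j^\pm-P_h\omega=\pm i\eta[v_j,\omega]+O(h),\qquad\frac1{2d}\sum_{j,\pm}\omega_j^\pm=\omega-h\cL\omega+O(h^2)=P_h\omega+O(h^2).
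\end{equation*}
We expand $\Ent(P_u\omega_j^\pm)$ to second order around $P_{u+h}\omega$ and average over the $2d$ choices. The first order terms contribute $O(h^2)$, so
\begin{equation*}
\frac1{2d}\sum_{j,\pm}\Ent(P_u\omega_j^\pm)=\Ent(P_{u+h}\omega)+h\sum_{j=1}^dQ_{P_u\omega}\big(P_u(i[v_j,\omega])\big)+O(h^{3/2}).
\end{equation*}
The left side is at least $m_\rho(u)$. Taking the infimum over $\omega$ gives
\begin{equation*}
m_\rho(u)-m_\rho(u+h)\leq hg(u)+O(h^{3/2}).
\end{equation*}
Now sum over a partition of $[s,t]$ with mesh $h$ and let $h\searrow0$.
\end{proof}

Under the assumptions of Theorem \ref{thm:main}, Corollary \ref{cor:fisher} and \eqref{eq:sublog} allow us to take $g=d\,c_K$. Thus for $0<s\leq t$,
\begin{equation}\label{eq:comparison}
m_\rho(s)-m_\rho(t)\leq\frac d2\log\frac{\theta_K(t)}{\theta_K(s)}\leq\frac d2\log\Big(1+\frac{\theta_K(t)}s\Big).
\end{equation}
For $K\leq0$ the last step uses $\theta_K(s)\geq s$. For $K>0$ it uses $2K\theta_K(t)\leq1$ and $(1-e^{-x})^{-1}\leq1+1/x$.

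The bound \eqref{eq:comparison} diverges as $s\searrow0$. For short times we use the following estimate, which does not involve curvature.

\begin{lemma}\label{lem:short}
Let $q\in\cM$ be a nonzero projection and $\rho=q/\tau(q)$. For $\frac12\leq p<1$ and $t\geq0$,
\begin{equation}\label{eq:renyi}
\tau((P_t\rho)^p)\leq(2\tau(q))^{1-p}\exp\big(32\,p\,d^{(1-p)/p}\,rt\big).
\end{equation}
Moreover, with $\ell=\max\{1,\log d\}$,
\begin{equation*}
\Ent(\rho)-\Ent(P_t\rho)\leq\log2+87\,\ell rt.
\end{equation*}
\end{lemma}
\begin{proof}
The functional $\norm x_p^p=\tau(\abs x^p)$ is subadditive, and $\norm{axb}_p\leq\norm a\norm x_p\norm b$ \cite{FK86}. Since $\partial_j^2x=v_j^2x-2v_jxv_j+xv_j^2$, we get
\begin{equation*}
\norm{\cL x}_p^p\leq4\sum_{j=1}^d\norm{v_j}^{2p}\norm x_p^p\leq4d^{1-p}r^p\norm x_p^p.
\end{equation*}
Put $b=16\,d^{(1-p)/p}rt$, and note that $4^{1/p}\leq16$. The exponential series and Hölder's inequality give
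\begin{equation*}
\frac{\norm{P_tq}_p^p}{\tau(q)}\leq\sum_{k\geq0}\Big(\frac{b^k}{k!}\Big)^p\leq\Big(\sum_{k\geq0}\frac{(2b)^k}{k!}\Big)^p\Big(\sum_{k\geq0}2^{-kp/(1-p)}\Big)^{1-p}\leq2^{1-p}e^{2bp}.
\end{equation*}
This is \eqref{eq:renyi}.

By Jensen's inequality, $\tau(\sigma^p)\geq e^{-(1-p)\Ent(\sigma)}$ for every density $\sigma$. As $\Ent(\rho)=-\log\tau(q)$, it follows that
\begin{equation*}
\Ent(\rho)-\Ent(P_t\rho)\leq\log2+32\,\tfrac p{1-p}\,d^{(1-p)/p}\,rt.
\end{equation*}
Choose $p$ with $p/(1-p)=\ell$, and use $d^{1/\ell}\leq e$ and $32e\leq87$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
First let $\rho$ be a normalized projection, and put $s=1/(87\kappa)$. Every element of $\cO(\rho)$ is a normalized projection with the same entropy. By Lemma \ref{lem:short},
\begin{equation*}
\Ent(\rho)-m_\rho(u)\leq\log2+d,\qquad0\leq u\leq s.
\end{equation*}
Together with \eqref{eq:comparison}, this gives for all $t\geq0$
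\begin{equation*}
\Ent(\rho)-\Ent(P_t\rho)\leq\log2+d+\frac d2\log\big(1+87\kappa\,\theta_K(t)\big).
\end{equation*}
Since $\log2+1+\frac12\log87\leq4$, we obtain \eqref{eq:main}.

A density with finite spectrum is a convex combination $\rho=\sum_ip_i\rho_i$ of normalized projections. The relative entropy $\Ent(\cdot\Vert\cdot)$ decreases under $P_t$ \cite{Uhl77}, so
\begin{align*}
\sum_ip_i\Ent(\rho_i)-\Ent(\rho)&=\sum_ip_i\Ent(\rho_i\Vert\rho)\\
&\geq\sum_ip_i\Ent(P_t\rho_i\Vert P_t\rho)=\sum_ip_i\Ent(P_t\rho_i)-\Ent(P_t\rho).
\end{align*}
Thus \eqref{eq:main} passes from the $\rho_i$ to $\rho$. The general case follows by approximation in norm.
\end{proof}

For part (b) we replace Lemma \ref{lem:short} by an integrable bound on the Fisher information. For $a\geq0$ and $c>0$ define
\begin{equation*}
\psi(a,c)=\begin{cases}a+\frac a2\log\frac ca&\text{if }a\leq c,\\c&\text{if }a\geq c,\end{cases}
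\end{equation*}
with $\psi(0,c)=0$. This function is continuous, nondecreasing in both variables, concave in $a$, and bounded by $c$.

\begin{lemma}\label{lem:interpolation}
Assume $\GE(K,\infty)$ for the right trivial mean. Let $\rho$ be an invertible density, $t>0$, $\sigma=P_t\rho$ and $y=P_t(i[v_j,\rho])$. Then
\begin{equation*}
Q_\sigma(y)\leq\psi\big(4\norm{v_j}^2,c_K(t)\big).
\end{equation*}
\end{lemma}
\begin{proof}
We may assume $y\neq0$. Define a measure $\nu$ and a function $z$ by
\begin{equation*}
d\nu(s_1,s_2)=\frac2{s_1+s_2}\,d\mu_{\sigma,y}(s_1,s_2),\qquad z=\frac12\log\frac{s_1}{s_2},
\end{equation*}
and let $A$ be the total mass of $\nu$. By the symmetry of $\mu_{\sigma,y}$ and Corollary \ref{cor:fisher}(a),
\begin{equation*}
Q_\sigma(y)=\int z\coth z\,d\nu,\qquad B:=\int\cosh^2z\,d\nu=\langle y,R(\sigma)^{-1}y\rangle\leq c_K(t).
\end{equation*}
For $z>0$ one has $(z\coth z)'\leq\tanh z$, because $\tanh z\leq z$. Hence
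\begin{equation*}
1\leq z\coth z\leq1+\tfrac12\log\cosh^2z\leq\cosh^2z
\end{equation*}
for all real $z$. Jensen's inequality now gives $Q_\sigma(y)\leq A+\frac A2\log\frac BA=\psi(A,B)$.

It remains to prove $A\leq4\norm{v_j}^2$. Let $x\in\cM$ be the self-adjoint solution of $\frac12(\sigma x+x\sigma)=y$. Then $A=\tau(xy)=\tau(\sigma x^2)$. By the Cauchy--Schwarz and Kadison--Schwarz inequalities,
\begin{equation*}
A=\abs{\tau(\rho[v_j,P_tx])}\leq2\norm{v_j}\,\tau(\rho(P_tx)^2)^{1/2}\leq2\norm{v_j}\,A^{1/2}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Lemma \ref{lem:BE} it suffices to treat the right trivial mean. By Lemma \ref{lem:interpolation} and the concavity of $\psi$, we may apply Lemma \ref{lem:max} with $g(t)=d\,\psi(4r/d,c_K(t))$. Let $s=d/(8r)$. Since $c_K(u)\leq1/(2u)$ for $K\geq0$,
\begin{equation*}
\int_0^sg(u)\,du\leq\frac d{2s}\int_0^s\Big(1+\frac12\log\frac su\Big)\,du=\frac{3d}4.
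\end{equation*}
Using \eqref{eq:comparison} on $[s,t]$ when $t>s$, we conclude that
\begin{equation*}
\Ent(\rho)-\Ent(P_t\rho)\leq\frac{3d}4+\frac d2\log\Big(1+\frac{8r}d\theta_K(t)\Big).
\end{equation*}
This implies \eqref{eq:main} with $\ell=1$.
\end{proof}

\begin{example}[Optimality of the coefficient]
Index a basis of $\IC^n$, $n=N^d$, by $x\in\{0,\dots,N-1\}^d$, and let $v_j$ be diagonal with entries $x_j/N$. Then $r\leq d$, and $P_t$ multiplies the $(x,y)$ entry of a matrix by $\exp(-t\abs{x-y}^2/N^2)$. The $\partial_j$ commute with $P_t$, so $\CGE(0,\infty)$ holds by \cite[Corollary 3.7]{WZ21}.

The matrix $\rho$ with all entries equal to $1$ is a density with $\Ent(\rho)=d\log N$. At $t=N^2$ we have
\begin{equation*}
\Ent(P_t\rho)\leq\log\tau((P_t\rho)^2)\leq d\log\sum_{k\in\IZ}e^{-2k^2}\leq\frac d4.
\end{equation*}
Hence $\Ent(\rho)-\Ent(P_t\rho)\geq\frac d2\log t-\frac d4$, and the coefficient $d/2$ in \eqref{eq:main} cannot be lowered.
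\end{example}

\begin{remark}
Suppose that $\cM=M_n(\IC)$ and that $\CGE(K,\infty)$ holds for a sublogarithmic mean. Apply \eqref{eq:comparison} to $(P_t\otimes\id)$ and the density $\rho$ of the maximally entangled state. Conjugating $\rho$ by $u\otimes1$ has the same effect as conjugating it by $1\otimes u^T$, so $\Ent((P_t\otimes\id)\omega)$ is constant on $\cO(\rho)$. The von Neumann entropy $S(t)$ of the Choi state of $P_t$ therefore satisfies
\begin{equation*}
S(t)-S(s)\leq\frac d2\log\frac{\theta_K(t)}{\theta_K(s)},\qquad0<s\leq t.
\end{equation*}
In other words, $e^{S(t)}/\theta_K(t)^{d/2}$ is nonincreasing, in analogy with the Bishop--Gromov theorem.
\end{remark}

\section{Dimension, spectral gap and quantum expanders}\label{sec:expanders}

Throughout this section the mean is sublogarithmic, and $\ell$ and $\kappa$ are as in Theorem \ref{thm:main}. In the situation of Theorem \ref{thm:main}(b) one may take $\ell=1$.

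The semigroup is \emph{ergodic} if only scalars commute with all $v_j$. In that case $\cM$ is a factor, and $P_tx\to\tau(x)1$ in $L^2(\cM)$ as $t\to\infty$. The \emph{spectral gap} is the largest $\lambda\geq0$ such that
\begin{equation*}
\lambda\norm{x-\tau(x)1}_2^2\leq\norm{\partial x}_\cH^2,\qquad x\in\cM.
\end{equation*}
We will use that $0\leq\Ent(\sigma)\leq\log\tau(\sigma^2)$ for every density $\sigma$.

Our first consequence is a theorem of Bonnet--Myers type.

\begin{corollary}\label{cor:BM}
If $(P_t)$ is ergodic and satisfies $\GE(K,\infty)$ with $K>0$, then $\cM\cong M_n(\IC)$ with
\begin{equation*}
n\leq e^{4d}\Big(1+\frac\kappa{2K}\Big)^{d/2}.
\end{equation*}
\end{corollary}
\begin{proof}
Let $q$ be a nonzero projection and $\rho=q/\tau(q)$. Then $\Ent(P_t\rho)\to0$ and $\theta_K(t)\to1/(2K)$ as $t\to\infty$. By \eqref{eq:main}, $1/\tau(q)$ is at most the stated bound. Thus the factor $\cM$ has no projections of arbitrarily small trace and is a matrix algebra. Now take $q$ minimal.
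\end{proof}

\begin{example}
The $k$-fold tensor power of the depolarizing semigroup on $M_2(\IC)$ satisfies $\CGE(1/2,\infty)$ by \cite[Example 3.8, Theorem 4.1]{WZ21}. Its jump operators are the $3k$ single-site Pauli matrices divided by $\sqrt8$, so $r/d=1/8$. Corollary \ref{cor:BM} with $\ell=1$ gives $\log n=O(k)$, which is the correct order.
\end{example}

Next we estimate the spectral gap. Part (a) below is the analog of Cheng's bound $\lambda_0\leq(d-1)\abs K/4$ for the bottom of the spectrum of a complete noncompact $d$-dimensional manifold with Ricci curvature at least $K\leq0$ \cite{Che75}.

\begin{theorem}\label{thm:cheng}
Assume $\GE(K,\infty)$ with $K\leq0$, and let $\lambda$ be the spectral gap.
\begin{enumerate}[(a)]
\item For all $\epsilon>0$ and $r_0>0$ there is $\delta=\delta(d,r_0,K,\epsilon)>0$ with the following property. If $r\leq r_0$ and $\cM$ contains a nonzero projection of trace at most $\delta$, then
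\begin{equation*}
\lambda\leq\frac{d\abs K}4+\epsilon.
\end{equation*}
In particular, $\lambda\leq d\abs K/4$ if $\cM$ is a $\mathrm{II}_1$ factor.
\item If $K=0$, $\lambda>0$ and $\cM=M_n(\IC)$, then
\begin{equation}\label{eq:rank}
\log n\leq d\Big(10+\log\Big(1+\frac{\ell r}{2\lambda}\Big)\Big).
\end{equation}
If moreover $n\geq e^{6d}$, then $\lambda\leq e^{10}\kappa\,n^{-2/d}\log n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\sigma$ be an invertible density. For a continuous function $F$ one has $[v_j,F(\sigma)]=(F(R(\sigma))-F(L(\sigma)))v_j$. We integrate the scalar inequality
\begin{equation*}
(s_1-s_2)(\log s_1-\log s_2)\geq4(\sqrt{s_1}-\sqrt{s_2})^2
\end{equation*}
against $\mu_{\sigma,v_j}$ and sum over $j$. This gives the standard estimate
\begin{equation}\label{eq:SV}
-\frac d{du}\Big|_{u=0}\Ent(P_u\sigma)=\langle\partial\sigma,\partial\log\sigma\rangle\geq4\norm{\partial\sqrt\sigma}_\cH^2\geq4\lambda\big(1-\tau(\sqrt\sigma)^2\big).
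\end{equation}

Let $\rho=q/\tau(q)$ for a nonzero projection $q$. By \eqref{eq:renyi} with $p=1/2$,
\begin{equation*}
\tau\big(\sqrt{P_u\rho}\big)^2\leq2\tau(q)e^{32drt},\qquad0\leq u\leq t.
\end{equation*}
Integrate \eqref{eq:SV} along $P_u((1-\gamma)\rho+\gamma1)$ and let $\gamma\searrow0$. We obtain
\begin{equation*}
\Ent(\rho)-\Ent(P_t\rho)\geq4\lambda t\big(1-2\tau(q)e^{32drt}\big).
\end{equation*}
Since $\theta_K(t)\leq te^{2\abs Kt}$, comparison with \eqref{eq:main} yields
\begin{equation*}
4\lambda\big(1-2\tau(q)e^{32drt}\big)\leq d\abs K+\frac d{2t}\log(1+\kappa t)+\frac{4d}t.
\end{equation*}
Choose first $t$ large and then $\delta$ small.

(b) Let $\rho$ be a normalized minimal projection and $t=\log n/(2\lambda)$. Then
\begin{equation*}
\tau((P_t\rho)^2)\leq1+ne^{-2\lambda t}=2,
\end{equation*}
so \eqref{eq:main} gives
\begin{equation}\label{eq:gap}
\log\frac n2\leq\frac d2\log\Big(1+\frac{\kappa\log n}{2\lambda}\Big)+4d.
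\end{equation}
With $x=(\log n)/d$ this implies
\begin{equation*}
x\leq5+\frac12\log\Big(1+\frac{\ell r}{2\lambda}x\Big)\leq5+\frac x2+\frac12\log\Big(1+\frac{\ell r}{2\lambda}\Big),
\end{equation*}
which is \eqref{eq:rank}. If $n\geq e^{6d}$, then $X=e^{-8}(n/2)^{2/d}$ is at least $2$. In this case \eqref{eq:gap} gives $\kappa\log n/(2\lambda)\geq X-1\geq X/2$, and the last claim follows.
\end{proof}

A family of \emph{quantum expanders} of degree $2k$ with gap $\lambda>0$ is a sequence of channels
\begin{equation*}
\Phi_n=\frac1{2k}\sum_{i=1}^k(\Ad u_{n,i}+\Ad u_{n,i}^\ast)
\end{equation*}
on $M_n(\IC)$, with unitaries $u_{n,i}$ and $n$ tending to infinity, such that $\id-\Phi_n$ has spectral gap at least $\lambda$. For $k\geq2$, independent Haar unitaries give such a family \cite{Has07}. The following is a quantum counterpart of Salez's theorem.

\begin{corollary}\label{cor:expanders}
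Let $(\Phi_n)$ be a family of quantum expanders of degree $2k$ with gap $\lambda$. If the semigroup generated by $\id-\Phi_n$ satisfies $\GE(K_n,\infty)$, then
\begin{equation*}
\limsup_{n\to\infty}K_n\leq-\frac{2\lambda}k.
\end{equation*}
\end{corollary}
\begin{proof}
By \eqref{eq:unitary}, $\id-\Phi_n$ has the form \eqref{eq:L} with $d=2k$ and $r\leq1$. Suppose that $K_n\geq K$ for infinitely many $n$, where $-2\lambda/k<K\leq0$. Then Theorem \ref{thm:cheng}(a) gives $\lambda\leq k\abs K/2<\lambda$, a contradiction.
\end{proof}

If the rank is allowed to grow, non-negatively curved expanders do exist.

\begin{example}[The threshold for the rank]
The following construction goes back to \cite{AS04}. Let $n=2^N$ and $d=12N$, and choose Pauli strings $w_1,\dots,w_d\in M_n(\IC)$ independently and uniformly. A fixed nontrivial Pauli string anticommutes with each $w_j$ with probability $1/2$. By Hoeffding's inequality, it anticommutes with fewer than $d/4$ of them with probability at most $e^{-d/8}<4^{-N}$. Hence for some choice of the $w_j$ the generator
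\begin{equation*}
\cL=\frac1d\sum_{j=1}^d(\id-\Ad w_j)=\frac1{2d}\sum_{j=1}^d[w_j,[w_j,\cdot\,]]
\end{equation*}
has spectral gap at least $1/2$. Here $r=1/2$, and $\CGE(0,\infty)$ holds by Example \ref{ex:phase}.

Conversely, suppose that $r\leq1$ and $\lambda\geq\lambda_0>0$. Under $\CGE(0,\infty)$ for the logarithmic mean, or under the Bakry--Émery estimate with $K=0$, the bound \eqref{eq:rank} with $\ell=1$ gives $d\geq c(\lambda_0)\log n$. So the least possible rank has order exactly $\log n$. Under the non-complete entropic estimate, \eqref{eq:rank} still gives $d\geq c(\lambda_0)\log n/\log\log\log n$ for large $n$.
\end{example}

\section{Nuclearity of the algebra generated by the jump operators}\label{sec:nuclear}

In this section the operator mean is arbitrary. Let $\cA\subset\cM$ be the unital $C^\ast$-algebra generated by $v_1,\dots,v_d$.

\begin{theorem}\label{thm:nuclear}
If $\cM$ is a $\mathrm{II}_1$ factor and $(P_t)$ satisfies $\GE(0,\infty)$ for some operator mean, then $\cA$ is nuclear. In particular, the von Neumann algebra generated by the jump operators is injective.
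\end{theorem}

The proof establishes a Liouville property in every representation of $\cA$. That triviality of a Poisson boundary implies amenability is familiar from \cite{KV83,DP22}. The difficulty here is that the gradient estimate is only assumed on $\cM$. The next lemma removes it. It is a form of the known fact that elementary operators on antiliminal $C^\ast$-algebras have equal norm and completely bounded norm \cite{AMS99}.

We include a proof based on the following consequence of Voiculescu's theorem \cite{Voi76}. Let $\mathcal B$ be a separable unital $C^\ast$-algebra of operators on a separable Hilbert space $H_1$ that contains no nonzero compact operator. Let $\pi$ be a unital representation of $\mathcal B$ on a separable Hilbert space $H$. Then there are isometries $V_k\colon H\to H_1$ such that $V_k^\ast aV_k\to\pi(a)$ in norm for all $a\in\mathcal B$.

\begin{lemma}\label{lem:transfer}
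Let $\cM$ be a $\mathrm{II}_1$ factor, and let $a_i,b_i\in\cA$ satisfy $\sum_i\norm{a_i}\norm{b_i}<\infty$. Suppose that $\norm{\sum_ia_ixb_i}\leq C\norm x$ for all $x\in\cM$. Then for every unital representation $\pi$ of $\cA$ on a Hilbert space $H$,
\begin{equation*}
\Big\lVert\sum_i\pi(a_i)x\pi(b_i)\Big\rVert\leq C\norm x,\qquad x\in B(H).
\end{equation*}
\end{lemma}
\begin{proof}
By compressing to the reducing subspace generated by two vectors, we may assume that $H$ is separable. As a $C^\ast$-algebra, $\cM$ is simple, unital and infinite-dimensional. Thus in an irreducible representation $\cM\subset B(H_0)$ it contains no nonzero compact operator. By Kaplansky's density theorem, the map $\Theta(x)=\sum_ia_ixb_i$ has norm at most $C$ on all of $B(H_0)$.

For each $a$ in a countable dense subset of $\cA$, choose an orthonormal sequence $(\xi_n)$ in $H_0$ with $\norm{a\xi_n}\to\norm a$. Let $H_1$ be the separable $\cA$-invariant subspace generated by all these vectors. Then $\cA$ acts faithfully on $H_1$ and contains no nonzero compact operator there. With isometries $V_k\colon H\to H_1$ as above,
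\begin{equation*}
\sum_i\pi(a_i)x\pi(b_i)=\lim_{k\to\infty}V_k^\ast\,\Theta(V_kxV_k^\ast)\,V_k
\end{equation*}
in norm. This proves the claim.
\end{proof}

By Corollary \ref{cor:fisher}(b), Theorem \ref{thm:nuclear} is a special case of the following result.

\begin{proposition}\label{prop:liouville}
Let $\cM$ be a $\mathrm{II}_1$ factor. Suppose that $\norm{[v_j,P_ta]}\leq C(t)\norm a$ for all $j$ and all $a\in\cM$, where $C(t)\to0$ as $t\to\infty$. Then $\cA$ is nuclear, and the von Neumann algebra that it generates in $\cM$ is injective.
\end{proposition}
\begin{proof}
Let $\pi$ be the universal representation of $\cA$, acting on $H$. The formula \eqref{eq:L} with $\pi(v_j)$ in place of $v_j$ defines a generator of Lindblad form on $B(H)$. Its semigroup $(\tilde P_t)$ consists of unital completely positive maps that fix $\pi(\cA)'$ pointwise.

Expanding the exponential series, we can write
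\begin{equation*}
[v_j,P_tx]=\sum_ia_ixb_i,\qquad[\pi(v_j),\tilde P_tx]=\sum_i\pi(a_i)x\pi(b_i)
\end{equation*}
with the same $a_i,b_i\in\cA$, where $\sum_i\norm{a_i}\norm{b_i}\leq2\norm{v_j}e^{4rt}$. By Lemma \ref{lem:transfer},
\begin{equation*}
\norm{[\pi(v_j),\tilde P_tx]}\leq C(t)\norm x,\qquad x\in B(H).
\end{equation*}
Let $E$ be a cluster point of $(\tilde P_t)$ as $t\to\infty$ in the topology of pointwise weak$^\ast$ convergence. Then $E$ is unital and completely positive, it fixes $\pi(\cA)'$, and its range commutes with every $\pi(v_j)$. So $E$ is a conditional expectation from $B(H)$ onto $\pi(\cA)'$, and $\pi(\cA)'$ is injective.

The commutant of an injective von Neumann algebra is injective, so $\cA^{\ast\ast}=\pi(\cA)''$ is injective. By the theorems of Connes \cite{Con76} and Choi--Effros \cite{CE77}, this is equivalent to the nuclearity of $\cA$. The von Neumann algebra generated by $\cA$ in $\cM$ is a direct summand of $\cA^{\ast\ast}$ and hence injective.
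\end{proof}

Let $\cR$ denote the hyperfinite $\mathrm{II}_1$ factor. By \cite{Con76}, it is the only injective $\mathrm{II}_1$ factor with separable predual.

\begin{corollary}
For a $\mathrm{II}_1$ factor $\cM$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\cM\cong\cR$.
\item $\cM$ is generated by the jump operators of a generator of finite rank whose semigroup satisfies $\GE(0,\infty)$ for some operator mean.
\item $\cM$ is generated by the jump operators of a generator of rank at most $4$ whose semigroup satisfies $\CGE(0,\infty)$ for every operator mean.
\end{enumerate}
\end{corollary}
\begin{proof}
The factor $\cR$ is generated by unitaries $u_1,u_2$ with $u_1u_2=e^{2\pi i\vartheta}u_2u_1$, where $\vartheta$ is irrational. So (i) implies (iii) by Example \ref{ex:phase}. Clearly (iii) implies (ii), and (ii) implies (i) by Theorem \ref{thm:nuclear}.
\end{proof}

\begin{example}[Free group factors]
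The Poisson semigroup on the free group factor $L(\mathbb F_2)$ satisfies $\CGE(1,\infty)$ \cite[Section 5]{WZ21}. In contrast, whenever self-adjoint elements $v_1,\dots,v_d$ generate $L(\mathbb F_2)$, the semigroup generated by \eqref{eq:L} fails $\GE(0,\infty)$ for every operator mean.
\end{example}

Finally, we extend the qualitative content of Section \ref{sec:expanders} to all means.

\begin{corollary}
For all $d\in\mathbb N$ and $r_0,\lambda_0>0$ there is $\delta>0$ with the following property. Suppose that $\cL$ has rank at most $d$, that $r\leq r_0$, and that the spectral gap is at least $\lambda_0$. If $\cM$ contains a nonzero projection of trace at most $\delta$, then $(P_t)$ fails $\GE(-\delta,\infty)$ for every operator mean.
\end{corollary}
\begin{proof}
Suppose that there is a counterexample on an algebra $\cM_k$ for each $\delta=1/k$. The spectral gap forces $\cM_k$ to be a factor, so the tracial ultraproduct $\cM$ of the $\cM_k$ along a free ultrafilter is a $\mathrm{II}_1$ factor. The jump operators define elements $v_1,\dots,v_d\in\cM$. By the exponential series, the associated semigroup $(P_t)$ acts componentwise. Hence it has spectral gap at least $\lambda_0$, and Corollary \ref{cor:fisher}(b) gives in the limit
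\begin{equation*}
\norm{[v_j,P_ta]}\leq\frac2{\sqrt t}\norm a,\qquad a\in\cM.
\end{equation*}

By Proposition \ref{prop:liouville}, the von Neumann algebra $\cN$ generated by the $v_j$ is injective. The spectral gap implies $\cN'\cap\cM=\IC1$. Thus $\cN$ is a factor, and it cannot be a matrix algebra, so $\cN\cong\cR$. But $\cR$ contains unitaries $w_k$ of trace zero with $\norm{[v_j,w_k]}_2\to0$ for all $j$. This contradicts the spectral gap.
\end{proof}

\end{document}
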